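\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}{Property}
\newcommand{\SEL}{\textsc{bfprt}}
\newcommand{\pad}{\text{\tt\$}}
\newcommand{\iparagraph}[1]{\medskip\noindent\emph{#1}\ }

\title{Cache-Aware Suffix Selection by Shortening the String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \emph{Suffix selection} asks for the suffix of a given lexicographic
  rank in a string of length $N$. Franceschini, Grossi and
  Muthukrishnan showed that, over any ordered alphabet, it takes
  $\Theta(N/B)$ block transfers with blocks of size $B$ and a cache of
  size $M=\Omega(B^{1+\epsilon})$. We give a short and complete proof
  of their theorem. A constant number of scans and ordinary selections
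  turn the input into another instance of the same problem, on a string
  of $O(N/B)$ symbols of $O(B)$ words each. On that instance a
  linear-time algorithm can afford a block transfer at every step. The
  only result we import is selection by the median of medians.
\end{abstract}

\section{Introduction}

\paragraph{Background: Selecting a Suffix.}
The $k$th smallest of $N$ elements can be found in linear time by the
algorithm of Blum, Floyd, Pratt, Rivest and Tarjan~\cite{BFPRT}, which
we call \SEL. In \emph{suffix selection} the elements are the suffixes
of a string $S[1..N]$, in lexicographic order. Although one comparison
of suffixes may now take linear time, Franceschini and
Muthukrishnan~\cite{FM} solved the whole problem in $O(N)$ time.
Franceschini, Grossi and Muthukrishnan~\cite{FGM} then obtained the
corresponding bound for two-level memory, which is our subject. They
later treated several ranks at once in internal memory~\cite{FGM2}. We
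know of no other proof of the two-level bound.

\paragraph{The Model.}
Computation takes place in a cache of $M$ words, which exchanges blocks
of $B$ consecutive words with an unbounded memory~\cite{AV,FLPR}. The
algorithm knows $M$ and $B$, and pays only for block transfers. A word
holds a character or an integer of $O(\log N)$ bits. Characters can
only be copied and compared. The cache is \emph{tall}:
$M=\Omega(B^{1+\epsilon})$ for a fixed $0<\epsilon<1$. As usual, we take
$N\ge B$ when writing $O(N/B)$. We use \SEL\ in the following standard
form.

\begin{property}\label{prop:sel}
  The element of a given rank in an array of $m$ records of $v$ words
  each, with repetitions allowed, can be found with $O(1+mv/B)$ block
  transfers and $O(B+v)$ words of cache.
\end{property}

Indeed, a call of \SEL\ makes $O(1)$ scans and recurses on two arrays
with at most $9m/10+O(1)$ records in all. We finish in cache when an
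array has $O(1)$ records or at most $B$ words. Every other call costs
$O(1/B)$ transfers per word of its array, including the overhead of
starting its two subcalls, and the arrays of all calls total $O(mv)$
words.

\paragraph{Motivation.}
The theorem of~\cite{FGM} says that one suffix can be selected at the
price of reading the string, which in general is less than the price of
permuting it. The algorithm behind it is intricate. Its core is a
simulation, many phases at a time, of an internal-memory algorithm on a
sparse set of candidates. This calls for the notions of super-phase,
reach, pseudo-collision and prospective reach, on top of five
invariants of the simulated algorithm. The proceedings paper states the
supporting lemmas without proofs. So basic a result deserves an
argument that can be checked in full in a few pages.

\paragraph{Our Contribution.}
We prove the same theorem (Theorem~\ref{thm:main}): the algorithm is
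deterministic, the bound holds in the worst case, and the alphabet and
$\epsilon$ are arbitrary. Our main point is that \emph{the simulation is
unnecessary}. It is remarked in~\cite{FGM} that equally spaced
candidates are easy, since the text between them can be packed into
metacharacters. We show that irregular spacing is just as easy. Write
beside each character whether its suffix is below, among or above the
candidates, and restart the packing at each candidate. The result is an
ordinary instance of suffix selection on a shorter string.

Such a reduction can be repeated. It is therefore enough to shorten the
string by a small power of $B$ at a time, and this gives a second
saving. All sorting now happens inside the cache, and two pivots replace
the multi-selection and the multi-round search among pivots used
in~\cite{FGM}.

\paragraph{Overview.}
To shorten the string by a factor $\Omega(L)$, we find the first $L$
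symbols of the wanted suffix, use periodicity to keep only an $O(1/L)$
fraction of the positions as candidates, and pack. After $O(1)$
repetitions we run a linear-time algorithm with no regard for locality.

Several ingredients are borrowed. Finding a prefix by sampling sorted
groups, and then thinning its occurrences by periodicity, is the plan
of~\cite[Section~4]{FGM}. Our linear-time algorithm and its charging
argument are those of~\cite[Section~2]{FGM}, recast as the rewriting of
a string. Bracketing a rank by two samples goes back to Floyd and
Rivest~\cite{FR} and, deterministically, to Munro and
Paterson~\cite{MP}. Replacing sampled positions by names is common in
suffix sorting~\cite{KSB}. Closest to our use of it is the work of Kempa
and Kociumaka~\cite{KK}, who also order periodic positions by the
direction and distance of the first break in the period. Keeping beside
the text the outcome of comparing each suffix with a fixed one is a
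device of Ferragina, Gagie and Manzini~\cite{FGaM}. No theorem of these
papers is needed below.

\iparagraph{Map of the paper.}
Section~\ref{sec:ram} proves two elementary lemmas and derives the
linear-time algorithm from them. Section~\ref{sec:sparse} shortens a
string that has few candidates. Section~\ref{sec:general} finds the
candidates and concludes.

\section{A Linear-Time Suffix Selection Algorithm by Rewriting}
\label{sec:ram}

\paragraph{Notation and two lemmas.}
We regard every string $T[1..n]$ as followed by infinitely many copies
of a new symbol $\pad$, smaller than all of its own symbols. For $i\ge1$
let $s_i=T[i]T[i+1]\cdots$. The suffixes $s_1,\dots,s_n$ are distinct
and have their usual order. The \emph{target} of the instance $(T,k)$ is
the position $\tau$ of the $k$th smallest of them.

A function $f$ from positions to a totally ordered set is
\emph{faithful} if
\[
  f(i)<f(j)\quad\Longrightarrow\quad s_i<s_j .
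\]
The values of such a function do not decrease along the sorted
suffixes. Hence, in any subset of $\{1,\dots,n\}$ on which $f$ is
defined, \emph{the $j$th smallest suffix has the $j$th smallest value
of $f$}. This is how each use of \SEL\ will tell us something about the
target.

The first lemma says when a string can be replaced by a shorter one.
Choose \emph{cuts} $1=i_1<\dots<i_m\le n$ and put $i_{m+1}=n+1$. The
\emph{piece} of the cut $i_x$ is $T[i_x..i_{x+1}-1]$.

\begin{lemma}\label{lem:recode}
  Let $f$ be faithful on the cuts, and suppose that cuts with equal
  values of $f$ have equal pieces. Then the suffixes of
  $T'=f(i_1)\cdots f(i_m)$ have the same relative order as
  $s_{i_1},\dots,s_{i_m}$.
\end{lemma}

\begin{proof}
  Suppose that the suffix of $T'$ at $x$ is smaller than the one at $y$,
  and that their longest common prefix has length $d$. Then $y+d\le m$.
  The suffixes $s_{i_x}$ and $s_{i_y}$ begin with the same $d$ pieces
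  and continue with $s_{i_{x+d}}$ and $s_{i_{y+d}}$. Either $x+d=m+1$,
  so that $s_{i_{x+d}}=\pad\pad\cdots$, or $f(i_{x+d})<f(i_{y+d})$. In
  both cases $s_{i_{x+d}}<s_{i_{y+d}}$, and so $s_{i_x}<s_{i_y}$.
\end{proof}

The second lemma deals with repetitions. Fix $1\le p\le L$ and a string
$P$ of length $L$ that does not begin with $\pad$. Let $c(i)$ be $-1$,
$0$ or $1$ according as the \emph{window} $W_i=T[i..i+L-1]$ is smaller
than, equal to or greater than $P$. Clearly $c$ is faithful, and
$c(i)=-1$ for $i>n$. Define
\begin{equation}\label{eq:g}
  r(i)=\min\{r\ge0: c(i+rp)\ne0\},\qquad
  g(i)=\frac{c(i+r(i)p)}{r(i)+1}.
\end{equation}
Note that $g(i)$ determines $r(i)$. We store such a fraction as a sign
and a denominator.

\begin{lemma}\label{lem:run}
  The function $g$ is faithful.
\end{lemma}

\begin{proof}
  Let $g(i)<g(j)$ and $r=\min\{r(i),r(j)\}$. Both $s_i$ and $s_j$ begin
  with $r$ copies of $P[1..p]$, so it suffices to show that
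  $c(i+rp)<c(j+rp)$. This is immediate if $r(i)=r(j)$. If $r(i)<r(j)$,
  then $|g(i)|>|g(j)|$, which forces $g(i)<0$, and the two values are
  $-1$ and $0$. If $r(i)>r(j)$, then likewise $g(j)>0$, and they are $0$
  and $1$.
\end{proof}

\paragraph{Phases.}
The algorithm repeatedly contracts a known prefix of the wanted suffix
into one symbol. To begin, \SEL\ finds the $k$th smallest symbol
$\alpha$ of $T$, which is $T[\tau]$. We give each symbol a numerical
\emph{tag}, initially $0$, and compare the pairs (symbol, tag)
lexicographically. We keep the tagged string in a linked list whose
nodes remember their original positions. The nodes holding
$a=(\alpha,0)$ are \emph{active}, and a second list $A$ holds them from
left to right. Let $k'$ be $k$ minus the number of positions holding a
symbol smaller than $\alpha$. Phase $t=1,2,\dots$ has three steps.

\begin{enumerate}
\item At an active node $i$ the current string reads $a^rb$, with
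  $r\ge1$ and $b\ne a$ (possibly $b=\pad$). Give $i$ the \emph{key}
  $(g(i),b)$, where $g$ is defined by~\eqref{eq:g} for the current
  string, $P=a$ and $p=1$.
\item Select the $k'$th smallest key, in lexicographic order. The active
  nodes with this key are \emph{winners}, and the other active nodes are
  \emph{losers}. Subtract from $k'$ the number of losers with a smaller
  key. If there is only one winner, return its original position.
\item Give each loser the tag $-1/t$ or $1/t$, according as its key is
  smaller or larger than the selected one. The winners all read the same
  $a^rb$. Delete the $r$ nodes that follow each winner, and let $A$ be
  the list of winners.
\end{enumerate}

For example, take $\mathtt{mississippi}$ and $k=8$, so that
$\alpha=\mathtt{s}$ and $k'=1$. In phase~1, positions $4$ and $7$ win
with key $(-1/2,\mathtt{i})$, while positions $3$ and $6$ lose with key
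$(-1/3,\mathtt{i})$. The string becomes
$\mathtt{m\,i\,s^+s\,s^+s\,p\,p\,i}$, where $\mathtt{s}^+$ has tag $1$.
In phase~2 the keys of $4$ and $7$ are $(1/2,\mathtt{s}^+)$ and
$(-1/2,\mathtt{p})$, and the answer is $7$.

\begin{theorem}\label{thm:ram}
  The algorithm finds the target in $O(n)$ steps, each of which is a
  comparison or copy of symbols, or an operation on $O(1)$ words.
\end{theorem}

\begin{proof}
  The invariant is that the target is active and that, in the current
  string, its suffix is the $k'$th smallest of those starting at active
  nodes. This holds initially. The key is faithful, by
  Lemma~\ref{lem:run} and because nodes with equal $g$ have equal $r$.
  So after step~2 the target has rank $k'$ among the winners.

  If step~3 is reached, there are at least two winners, and hence
  $b\ne\pad$. Two occurrences of $a^rb$ cannot overlap, since the $b$ of
  the left one would fall on an $a$ of the right one. Thus no winner is
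  deleted. Apply Lemma~\ref{lem:recode} to the string before step~3,
  with the surviving nodes as cuts and their new symbols as $f$. The
  retagging splits $a$ into $(\alpha,-1/t)<a<(\alpha,1/t)$, in agreement
  with the keys. These three compare with every other symbol present as
  $a$ did, because earlier nonzero tags exceed $1/t$ in absolute value.
  So $f$ is faithful. A cut with new symbol $a$ has the piece $a^rb$.
  The piece of any other cut is its old symbol, which its new symbol
  determines. The lemma now shows that the invariant is preserved.

  One right-to-left pass over $A$ finds all pairs $(r,b)$, since a node
  with an active successor takes that successor's pair and adds one to
  $r$. Of the $r$ nodes deleted after a winner, $r-1$ belong to $A$.
  Therefore a phase takes $O(|A|)$ steps. In every phase but the last,
  each active node either loses, and is never active again, or wins and
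  deletes at least one node. Each kind of event happens at most $n$ times
  in all, so the sizes $|A|$ sum to at most $3n$.
\end{proof}

\section{From Sparse Suffix Selection to a Shorter String}
\label{sec:sparse}

From now on the symbols of $T[1..n]$ are records of $w$ words, and we
call $w$ the \emph{width}. Until Section~\ref{sub:end} we fix an integer
$L\ge1$ such that
\begin{equation}\label{eq:fit}
  n\ge L^2\qquad\text{and}\qquad M\ge C(B+wL^2),
\end{equation}
where $C$ is a sufficiently large absolute constant. A computation is
\emph{cheap} if it makes $O(1+nw/B)$ block transfers. It is cheap to scan
$T$ in either direction while holding the current window in cache. It is
also cheap to write, or to select from, an array of $n$ records of $O(1)$
words or of $O(n/L)$ records of $O(wL)$ words
(Property~\ref{prop:sel}).

A \emph{labelling} is a faithful function
$\lambda:\{1,2,\dots\}\to\{-1,0,1\}$ with $\lambda(\tau)=0$ and
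$\lambda(i)=-1$ for $i>n$. It is stored as the array
$\lambda(1),\dots,\lambda(n)$. The positions labelled $0$ are its
\emph{candidates}, and it is \emph{sparse} if there are at most $3n/L$
of them.

Given a sparse labelling, we cut $T$ greedily. Position $1$ is a cut.
The cut after $i$ is the first candidate among $i+1,\dots,i+L-1$, or
$i+L$ if there is none. We stop on passing $n$. The \emph{name} of a cut
is its labelled window,
\[
  f(i)=\bigl(T[i],\lambda(i)\bigr)\,\bigl(T[i+1],\lambda(i+1)\bigr)
       \cdots\bigl(T[i+L-1],\lambda(i+L-1)\bigr).
\]
Pairs and names are compared lexicographically. Names are written out in
full, so they never need to be sorted. Let $T'$ be the string of the
names of the cuts, and let $k'$ be $k$ minus the number of positions
$i\le n$ that have label $-1$ and are not cuts.

\begin{lemma}\label{lem:pack}
  The string $T'$ has length $O(n/L)$ and width $O(wL)$. If $x$ is the
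  target of $(T',k')$, then the $x$th cut is the target of $(T,k)$.
  Computing $T'$, $k'$ and the array of cuts is cheap.
\end{lemma}

\begin{proof}
  Every cut after the first is a candidate or lies $L$ positions after
  its predecessor. So there are at most $1+3n/L+n/L=O(n/L)$ cuts, and one
  scan of $T$ and $\lambda$ writes the whole output cheaply.

  We check the two hypotheses of Lemma~\ref{lem:recode}. Let
  $f(i)<f(j)$, with the first difference at offset $d\ge0$. Then $s_i$
  and $s_j$ agree in their first $d$ symbols, and either
  $T[i+d]<T[j+d]$ or $\lambda(i+d)<\lambda(j+d)$. Either inequality gives
  $s_{i+d}<s_{j+d}$, and so $s_i<s_j$. Thus $f$ is faithful. Next, the
  piece of a cut can be read from its name: it ends just before the
  first positive offset that carries the label $0$ or the symbol $\pad$,
  and it has length $L$ if there is no such offset.

  Hence $T'$ preserves the order of the suffixes at the cuts. Every
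  candidate is a cut, and in particular $\tau$ is one. A position that
  is not a cut has label $\pm1$, so its suffix is smaller than $s_\tau$
  exactly when its label is $-1$. Thus $s_\tau$ has rank $k'$ among the
  suffixes at the cuts.
\end{proof}

\section{Optimal Cache-Aware Suffix Selection}
\label{sec:general}

It remains to compute a sparse labelling cheaply. We first find the
window $P=W_\tau$ of the target, and then discard enough of its
occurrences.

\subsection{Finding two pivots and the window of the target}

The \emph{items} are the $n$ distinct pairs $(W_i,i)$, $1\le i\le n$, in
lexicographic order. Since $i\mapsto W_i$ is faithful, the item of rank
$k$ has window $P$. We cannot afford to write out all the items, but we
can write out $O(n/L)$ of them. Put $G=\lceil n/L^2\rceil$ and
$q=\lfloor k/L\rfloor$.

\emph{First.} Divide the positions into $G$ groups of $L^2$ consecutive
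ones, the last group possibly smaller. For each group, load the fewer
than $L^2+L$ symbols covered by its windows and sort its positions by
item, in cache. Write out its items of ranks $L,2L,\dots$ as
\emph{samples}.

\emph{Second.} Let $x_j$ denote the $j$th smallest of all the samples,
with $x_j=-\infty$ if $j\le0$ and $x_j=+\infty$ if $j$ exceeds their
number. Find the two \emph{pivots} $x_{q-G+1}$ and $x_{q+1}$ by \SEL.

\emph{Third.} Scan $T$, counting the number $k_0$ of items smaller than
$x_{q-G+1}$ and writing out the items $x$ with
$x_{q-G+1}\le x<x_{q+1}$. Select the one of rank $k-k_0$ among these, and
return its window.

\begin{lemma}\label{lem:window}
  These steps return $P$ and are cheap.
\end{lemma}

\begin{proof}
  For an item $x$, let $R(x)$ be its rank and let $\rho(x)$ be the
  number of samples that are at most $x$. A group with $u$ items at most
  $x$ contributes $\lfloor u/L\rfloor$ to $\rho(x)$. Summing over the
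  groups gives
  \begin{equation}\label{eq:rank}
    L\rho(x)\le R(x)<L(\rho(x)+G).
  \end{equation}
  The third step writes exactly the items with $q-G<\rho(x)\le q$.
  By~\eqref{eq:rank} the item of rank $k$ is one of them, so the answer
  is correct. Again by~\eqref{eq:rank}, their ranks lie strictly between
  $L(q-G)$ and $L(q+G)$, so there are fewer than $2LG\le4n/L$ of them.
  There are at most $n/L$ samples. Hence all three selections are cheap,
  and so are the two scans. Sorting a group uses $O(wL^2)$ words of
  cache, which~\eqref{eq:fit} allows.
\end{proof}

\subsection{Discarding occurrences of the window}

An integer $d\ge1$ is a \emph{period} of a string if any two of its
symbols at distance $d$ are equal. Compute in cache the smallest period
$p\le L$ of $P$, and define $g$ by~\eqref{eq:g} for these $P$ and $p$.

\emph{First.} Compute $g(n),\dots,g(1)$ in a right-to-left scan. The
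value $g(i)$ is determined by $c(i)$ and $g(i+p)$, and $g(i)=-1$ for
$i>n$. So it is enough to hold $P$, the current window and the last $p$
values in cache.

\emph{Second.} Select the $k$th smallest $\gamma$ of these $n$ values,
and let $\lambda(i)$ be the sign of $g(i)-\gamma$.

\begin{lemma}\label{lem:discard}
  These steps produce a sparse labelling and are cheap.
\end{lemma}

\begin{proof}
  The steps amount to two scans and a selection among $n$ records of
  $O(1)$ words, so they are cheap. By Lemma~\ref{lem:run},
  $\gamma=g(\tau)$ and $\lambda$ is faithful. Since $W_\tau=P$, we have
  $r(\tau)\ge1$ and $\gamma>-1$. Hence $\lambda$ is a labelling.

  Call $e$ an \emph{end} if $W_e=P$ and $W_{e+p}\ne P$. Every candidate
  $i$ has $r(i)=r(\tau)$, so $i\mapsto i+(r(\tau)-1)p$ maps the
  candidates injectively to ends. All ends lie in $\{1,\dots,n\}$, and
  we claim that any two are more than $L/2$ apart. This bounds the number
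  of candidates by $2n/L+1\le3n/L$.

  Suppose that $W_e=W_{e+d}=P$ with $0<d\le L/2$. Then $d$ is a period of
  $P$, so $p\le d\le L-d$. The two occurrences thus overlap in at least
  $p$ positions, and any two positions at distance $p$ in their union lie
  in a common occurrence. So the union $T[e..e+d+L-1]$ has period $p$. As
  $p\le d$, it contains the window $W_{e+p}$, which therefore equals
  $W_e$. Hence $e$ is not an end, and the claim follows.
\end{proof}

\subsection{Repeating the reduction}
\label{sub:end}

Lemmas~\ref{lem:window}, \ref{lem:discard} and~\ref{lem:pack}, applied
in this order, give the following for an absolute constant $D\ge1$.
Under~\eqref{eq:fit}, an instance of length $n$ and width $w$ reduces
cheaply to one of length at most $Dn/L$ and width at most $DwL$. One
access to the array of cuts translates the answer back.

\begin{theorem}\label{thm:main}
  Let $M=\Omega(B^{1+\epsilon})$ for a fixed $0<\epsilon<1$. Given $k$
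  and a string of length $N$ over any totally ordered alphabet, its $k$th
  smallest suffix can be found deterministically with $O(N/B)$ block
  transfers in the worst case. This bound is optimal.
\end{theorem}

\begin{proof}
  Let $h=\lfloor1/\epsilon\rfloor+1$, a constant, and let
  $L=\lceil B^{1/h}\rceil$. Then $1/h<\epsilon$ and
  $B\le L^h\le2^hB$. Apply the reduction $h$ times, starting from the
  input. After $j$ applications the length and the width satisfy
  \[
    n_j\le D^jN/L^j,\qquad w_j\le D^jL^j .
  \]
  For $j<h$, the cache required by~\eqref{eq:fit} has size
  $O(B+L^{h+1})=O(B^{1+1/h})$. This is at most $M$ once $B$ exceeds a
  suitable constant. For smaller $B$ we use Theorem~\ref{thm:ram}
  directly, at cost $O(N)=O(N/B)$. If $n_j<L^2$ for some $j<h$, then the
  current string fits in cache, so we load it and finish there.

  Since $n_jw_j=O(N)$, each application costs $O(N/B)$ transfers, and so
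  does such a load. After $h$ applications the string has length
  $O(N/B)$ and width $O(B)$. The algorithm of Theorem~\ref{thm:ram}
  solves this instance in $O(N/B)$ steps, and each step costs $O(1)$
  transfers. At most $h$ accesses to the arrays of cuts recover the
  position in the input.

  For optimality, take distinct characters and $k=N$, so that the answer
  is the position of the largest character. If an algorithm leaves two
  positions unread, one of them is not its output, and a large enough
  character in that position makes the output wrong. So it must read
  $N-1$ characters, which takes $\Omega(N/B)$ transfers.
\end{proof}

\end{document}
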